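\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Exact sampling densities for positive and normal operator orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many weighted sampling times are needed to preserve all
orbit frames of positive operators with condition number at most $\kappa$.
Wu proved that the optimal coefficient $C^*(\kappa)$ of $\log R$ in the
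number of times up to $R$ is asymptotic to $\pi^{-2}\log\kappa$. We show that
\[
 C^*(\kappa)=\frac{\mathbf K(\sqrt{1-\kappa^{-2}})}{2\pi\,\mathbf K(\kappa^{-1})}
 \qquad\text{for every }\kappa>1,
\]
where $\mathbf K$ is the complete elliptic integral of the first kind.
More generally, we find the exact coefficient for normal operators in every
logarithmic sector and for every $\kappa>1$. It is never attained, and it
is approached by integer designs made of widely separated blocks of
sampling times. For nearly tight frames, geometric progressions cannot
approach the optimum. In particular, density above the critical value does
not imply that a set supports a common design.
\end{abstract}

\section{Introduction}

In dynamical sampling, an unknown vector is reconstructed from measurements
of its orbit under a known operator. The reconstruction is stable exactly
when the associated orbits form a frame \cite{ACMT,ACCMP}. Such frames can
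be very redundant \cite{CHPS}, so one may try to discard most observation
times. Wu \cite{Wu} asked how many times must be kept when the same times
and weights have to serve a whole class of systems. We give the exact
answer for positive operators and for normal operators in logarithmic sectors.

Let $H$ and $Y$ be separable complex Hilbert spaces. A \emph{system} is a
pair $(A,C)$, with $A\in\mathcal B(H)$ normal and $C\in\mathcal B(H,Y)$,
whose Gramian $S=\sum_{n\geq0}(A^n)^*C^*CA^n$ is bounded and invertible.
We write $\cond(S)=\|S\|\|S^{-1}\|$. For $M\geq0$, put
\[
 \Omega_M=\{0\}\cup\{\lambda:0<|\lambda|<1,\
 |\arg\lambda|\leq M(-\log|\lambda|)\},\qquad \theta=\arctan M.
\]
Let $\mathcal S_M(\kappa)$ be the class of systems with $I\leq S\leq\kappa I$
for which the spectral measure of $A$ is carried by $\Omega_M$. Positive
operators correspond to $M=0$. Spectral multiplicities and the rank of $C$
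are unrestricted.

A \emph{design} is a measure $\mu=\sum_{t\in T}w_t\delta_t$ with finite
positive weights and locally finite support $T\subset[0,\infty)$. Set
\[
 \langle G_\mu x,x\rangle=\sum_{t\in T}w_t\|CA^tx\|^2,\qquad
 D(\mu)=\limsup_{R\to\infty}\frac{\#(T\cap[0,R])}{\log R}.
\]
Real powers use the principal argument, and $A^0=I$. Following \cite{Wu},
we write $\mu\in\mathcal U_{w,M}(\kappa)$ if there are
$0<\alpha\leq\beta<\infty$ with $\alpha I\leq G_\mu\leq\beta I$ throughout
$\mathcal S_M(\kappa)$. Let $C_M^*(\kappa)$ be the infimum of $D(\mu)$ over
these designs, and let $C^*_{M,\mathbb Z}(\kappa)$ be the infimum over those
with integer times. The index $M$ is omitted when $M=0$.

The best previous estimates that we know are those of
\cite[Theorems~3.8 and~6.9]{Wu}. As $\kappa\to\infty$, they read
\begin{align*}
 \log(4\kappa)-\kappa^{-2}&\leq\pi^2C^*(\kappa)
   \leq\log\kappa+\log\log\kappa+O(1),\\
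 \log\kappa-\log64&\leq\pi(\pi-2\theta)C_M^*(\kappa)
   \leq\log\kappa+\log\log\kappa+O_M(1),\qquad M>0.
\end{align*}
The same paper proves that the real and integer infima agree, that
$C_M^*(1)=0$, and that $1/C^*(\kappa)=2\log(1/(\kappa-1))+O(1)$ as
$\kappa\downarrow1$. It leaves open the exact value at every $\kappa>1$.
For $M>0$, it also leaves open the behavior as $\kappa\downarrow1$,
nonattainment, and the effect of a prescribed bound on $\cond(G_\mu)$.
Designs adapted to one fixed system are studied in \cite{WuFixed}, where
the sharp coefficient for a single positive orbit is found; see also
\cite{KW} on critical sampling.

Our main result, Theorem~\ref{thm:main}, states that for all $M\geq0$ and
$\kappa>1$,
\begin{equation}\label{eq:main}
 C_M^*(\kappa)=C^*_{M,\mathbb Z}(\kappa)=1/h_\kappa,
\end{equation}
where $h_\kappa$ is the unique positive solution of
$\Lambda_\theta(h)=\kappa$ and
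\begin{equation}\label{eq:Lambda}
 \Lambda_\theta(h)=\prod_{k\in\mathbb Z}
 \frac{\cosh((k+\frac12)h)+\cos\theta}{\cosh((k+\frac12)h)-\cos\theta}.
\end{equation}
For positive operators this becomes
\begin{equation}\label{eq:elliptic}
 C^*(\kappa)=\frac{\mathbf K(\sqrt{1-\kappa^{-2}})}{2\pi\,\mathbf K(\kappa^{-1})},
 \qquad
 \mathbf K(k)=\int_0^{\pi/2}\frac{d\varphi}{\sqrt{1-k^2\sin^2\varphi}}.
\end{equation}
For example, $C^*(\sqrt2)=1/(2\pi)$. Corollary~\ref{cor:expansions} gives
expansions at both endpoints. There is no $\log\log\kappa$ term, and the
term following $\log\kappa$ is $\log4$ for $M=0$ and $o(1)$ for $M>0$.
For selfadjoint operators the coefficient is $2C^*(\kappa)$
(Corollary~\ref{cor:powers}). In every sector the infimum is not attained,
and prescribing a finite bound on $\cond(G_\mu)$ strictly increases it
(Theorem~\ref{thm:strict}).

One might expect, by analogy with Beurling's sampling theorem, that any
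regular set with logarithmic density above $C^*(\kappa)$ supports a common
design. Theorem~\ref{thm:geometric} disproves this for $\kappa$ near $1$,
already for geometric progressions. The upper bounds in \cite{Wu} come from
asymptotically geometric sequences, so designs of that form cannot give
\eqref{eq:elliptic} on the whole range.

Our upper bound uses the times $(m+i)Q^j$, with $0\leq i\leq n$, $j\geq0$
and $Q$ large. Each block of $n+1$ times approximately determines $n$
derivatives of the observation. The Lyapunov identity bounds these
derivatives from below by a scalar function of $A$, although $A$ and $C^*C$
need not commute. What remains is a rational extremal problem of Zolotarev
type \cite{Akhiezer}. The link between Lyapunov equations and Zolotarev's
problem is well known from the alternating direction implicit method and
from singular value bounds for structured matrices \cite{Penzl,FO,BT}.
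Real elliptic parameters were used for complex spectra in \cite{EW}. The
new step is to realize these rational functions through samples in time,
with asymptotically one sample for each degree.

For the lower bound we adapt the dimension argument of
\cite[Theorem~3.6]{Wu}. When $M=0$, the test system is essentially Wu's
geometric model. When $M>0$, we replace the conjugate pairs of
\cite[Lemma~6.7]{Wu} by points that alternate between the two boundary rays
of the sector. The resulting matrix symbol has constant determinant, and
its extreme eigenvalues match the upper bound exactly.

Section~\ref{sec:prelim} contains the operator estimates.
Section~\ref{sec:exact} proves the exact formula.
Section~\ref{sec:strict} treats nonattainment and the sampled condition
number, and Section~\ref{sec:geometric} treats geometric supports.

\section{Lyapunov identities and energy estimates}\label{sec:prelim}

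We first pass from the Stein identity to a Lyapunov identity and derive the
two estimates needed for the construction. We then prepare the test systems
for the lower bounds. From now on, $M\geq0$ and $\kappa>1$ are fixed unless
stated otherwise. Put
\[
 \Sigma=\{z\neq0:|\arg z|\leq\theta\},\qquad
 \omega(\lambda)=\frac{2(1-\lambda)}{1+\lambda},\qquad
 \|x\|_S^2=\langle Sx,x\rangle.
\]
Every nonzero point of $\Omega_M$ has the form $e^{-z}$ with $z\in\Sigma$.
The definition of $S$ gives
\begin{equation}\label{eq:stein}
 \|x\|_S^2=\sum_{i=0}^{J-1}\|CA^ix\|^2+\|A^Jx\|_S^2,\qquad J\geq1.
\end{equation}
In particular, $S-A^*SA=C^*C$.

\begin{lemma}\label{lem:cayley}
There is $c=c(M)>0$ such that, for $\lambda\in\Omega_M$ and
$\omega=\omega(\lambda)$,
\begin{equation}\label{eq:omega}
 \omega\in\Sigma,\qquad 2c|\omega|\leq|1-\lambda|\leq|\omega|,\qquad
 \max\{|\lambda|,|e^{-\omega}|\}\leq e^{-2c|\omega|}.
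\end{equation}
For a system in $\mathcal S_M(\kappa)$, the operators $W=\omega(A)$ and
$\widetilde C=2C(I+A)^{-1}$ are bounded, and
\begin{equation}\label{eq:lyapunov}
 W^*S+SW=\widetilde C^*\widetilde C.
\end{equation}
\end{lemma}

\begin{proof}
The closure of $\Omega_M$ meets the unit circle only at $1$, so
$c_0=\inf_{\Omega_M}|1+\lambda|$ lies in $(0,1]$. Hence $I+A$ is invertible
and $c_0|\omega|/2\leq|1-\lambda|\leq|\omega|$. Let $\lambda=e^{-z}$ with
$z=u+iv\in\Sigma$. Then
\[
 \omega=\frac{2(\sinh u+i\sin v)}{\cosh u+\cos v},
 \qquad |\sin v|\leq Mu\leq M\sinh u,
\]
so $\omega\in\Sigma$. Also $|1-\lambda|\leq|z|\leq u/\cos\theta$, and
therefore $|\lambda|\leq e^{-|1-\lambda|\cos\theta}$. Both conclusions also
hold for $\lambda=0$. Thus \eqref{eq:omega} holds with $c=(c_0\cos\theta)/4$.
Finally,
\[
 (I-A^*)S(I+A)+(I+A^*)S(I-A)=2(S-A^*SA)=2C^*C,
\]
which is equivalent to \eqref{eq:lyapunov}.
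\end{proof}

The next bound is a discrete version of the dyadic estimate in
\cite[Lemma~3.1]{Wu}.

\begin{lemma}\label{lem:energy}
Let $t_j>0$ satisfy $t_{j+1}\geq2t_j$ for $j\geq0$, and let $\varphi_j$ be
Borel functions on $\Omega_M$ with $|\varphi_j|\leq e^{-ct_j|\omega|}$.
Every system in $\mathcal S_M(\kappa)$ satisfies
\[
 \sum_{j\geq0}t_j\|C\varphi_j(A)x\|^2\leq K_M\kappa\|x\|^2,\qquad x\in H,
\]
where $K_M$ depends only on $M$.
\end{lemma}

\begin{proof}
For $i\in\mathbb Z$, let $E_i$ be the spectral projection of $A$ for
$\{2^i\leq|\omega|<2^{i+1}\}$. These projections sum strongly to $I$.
If $y\in E_iH$ and $y'=(I+A)y/2$, then \eqref{eq:lyapunov} gives
$\|Cy\|^2=2\re\langle SWy',y'\rangle\leq4\kappa2^i\|y\|^2$. Consequently,
\[
 \sqrt{t_j}\,\|C\varphi_j(A)x\|
 \leq2\sqrt\kappa\sum_{i\in\mathbb Z}(2^it_j)^{1/2}e^{-c2^it_j}\|E_ix\|.
\]
The sum of $s^{1/2}e^{-cs}$ over a sequence with consecutive ratios at
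least $2$ is bounded in terms of $c$. The Schur test now proves the claim.
\end{proof}

The following inequality is the source of the sharp constant. Its left side
involves only $A$ and $\kappa$.

\begin{lemma}\label{lem:polynomial}
Let $P(z)=\prod_{k=1}^n(1+s_kz)$ with $s_k>0$, and set
\begin{equation}\label{eq:psi}
 \psi(z)=|ze^{-z}|^2\bigl(|P(z)|^2-\kappa|P(-z)|^2\bigr).
\end{equation}
There is $K_P$, depending only on $P$, such that every system in
$\mathcal S_M(\kappa)$ satisfies
\[
 \langle\psi(tW)x,x\rangle
 \leq K_P\,t\sum_{l=1}^n\|\widetilde C(tW)^le^{-tW}x\|^2,
 \qquad t>0,\quad x\in H.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:lyapunov},
$\|(I+sW)v\|_S^2-\|(I-sW)v\|_S^2=2s\|\widetilde Cv\|^2$ for $s>0$ and
$v\in H$. Put $y=tWe^{-tW}x$ and apply this identity with $s=s_kt$ and
\[
 v=v_k=\prod_{i<k}(I-s_itW)\prod_{i>k}(I+s_itW)\,y.
\]
The sum over $k$ telescopes:
\[
 \|P(tW)y\|_S^2-\|P(-tW)y\|_S^2=2t\sum_{k=1}^ns_k\|\widetilde Cv_k\|^2.
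\]
Since $I\leq S\leq\kappa I$ and $W$ is normal, the left side is at least
$\langle\psi(tW)x,x\rangle$. Each $v_k$ is a linear combination of the
vectors $(tW)^le^{-tW}x$, $1\leq l\leq n$, with coefficients depending only
on $P$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

For diagonal systems with spectrum near $1$, the Gramian is close to a
matrix of Cauchy type. Square roots and logarithms are principal.

\begin{lemma}\label{lem:diagonal}
Let $(z_j)$ be a finite family in $\Sigma$ with $|z_j|\leq1$, and let
$y_j\in Y$ be unit vectors. On a space with orthonormal basis $(e_j)$,
define $Ae_j=e^{-z_j}e_j$ and $Ce_j=\sqrt{2z_j}\,y_j$. Let $V$ be the matrix
\[
 V_{jk}=\langle y_k,y_j\rangle\sech\frac{\log z_k-\overline{\log z_j}}2.
\]
Then $\|S-V\|\leq K_0\sum_j|z_j|$, with an absolute constant $K_0$.
\end{lemma}

\begin{proof}
With $s=z_k+\overline{z_j}$, we have
$S_{jk}=\langle Ce_k,Ce_j\rangle/(1-e^{-s})$ and
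$V_{jk}=\langle Ce_k,Ce_j\rangle/s$. The function $(1-e^{-s})^{-1}-s^{-1}$
is bounded for $0<|s|\leq2$. Hence $|S_{jk}-V_{jk}|\leq K_0|z_jz_k|^{1/2}$,
and the Hilbert--Schmidt norm gives the bound.
\end{proof}

We record two properties of a design $\mu\in\mathcal U_{w,M}(\kappa)$ with
bounds $\alpha,\beta$. Rescaling $C$ shows that
$G_\mu\geq\alpha\|S^{-1}\|^{-1}I$ for every system with spectral measure on
$\Omega_M$ and $\cond(S)\leq\kappa$. Also, the scalar system
$A=e^{-1/(2R)}$, $C=(1-A^2)^{1/2}$ gives
$(1-e^{-1/R})e^{-1}\mu([0,R])\leq\beta$. Thus, with $K_\mu=2e\beta$,
\begin{equation}\label{eq:mass}
 \mu([0,R])\leq K_\mu R,\qquad R\geq1.
\end{equation}

\section{Exact density under a fixed condition number bound}\label{sec:exact}

The product \eqref{eq:Lambda} converges locally uniformly for $h>0$, and
each factor exceeds $1$ and decreases strictly with $h$. As $h\downarrow0$,
arbitrarily many factors stay away from $1$. As $h\to\infty$, the estimate
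$\log\frac{\cosh x+\cos\theta}{\cosh x-\cos\theta}
=4e^{-x}\cos\theta+O(e^{-3x})$ gives
\begin{equation}\label{eq:large-h}
 \log\Lambda_\theta(h)=8e^{-h/2}\cos\theta\,\bigl(1+O(e^{-h})\bigr).
\end{equation}
Thus $\Lambda_\theta$ is a continuous decreasing bijection from $(0,\infty)$
onto $(1,\infty)$, and $h_\kappa=\Lambda_\theta^{-1}(\kappa)$ is well defined.

\subsection{An elliptic identity}

The upper bound will involve an infinite product, and the lower bound will
involve two series. The following identity, a standard consequence of
Liouville's theorem, connects them. For $h>0$, set
\[
 F(z)=\sum_{k\in\mathbb Z}\sech(z+kh),\qquad
 \Pi(z)=\prod_{k\in\mathbb Z}
 \frac{\cosh(z-kh)-\cos\theta}{\cosh(z-kh)+\cos\theta},
\]
and put $a=F(i\theta)$ and $b=F(h/2)$.

\begin{lemma}\label{lem:elliptic}
We have $a>b>0$ and
\[
 \max_{x\in\mathbb R}\Pi(x)=\frac{a-b}{a+b}=\frac1{\Lambda_\theta(h)}.
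\]
\end{lemma}

\begin{proof}
Clearly $b>0$. For real $x$,
\begin{equation}\label{eq:real-part}
 \re\sech(x+i\theta)=\frac{\cosh x\cos\theta}{|\cosh(x+i\theta)|^2}>0.
\end{equation}
The terms of $F(i\theta)$ with indices $k$ and $-k$ are conjugate, so $a>0$.

The function $F$ is even and elliptic with periods $h$ and $2\pi i$, and
$F(z+\pi i)=-F(z)$. Modulo the periods, its only poles are simple poles at
$\pm\pi i/2$. It therefore has order two, and the zeros of $F-F(z_0)$ are
exactly $\pm z_0$, counted with multiplicity. It follows that $(a-F)/(a+F)$
has zeros $\pm i\theta$ and poles $\pi i\pm i\theta$. The product $\Pi$ has
the same periods, zeros and poles. Both functions equal $-1$ at $\pi i/2$:
in $\Pi(\pi i/2)$, the factor with $k=0$ is $-1$, and the factors with
indices $k$ and $-k$ are reciprocal. By Liouville's theorem,
\[
 \Pi=\frac{a-F}{a+F}.
\]
At $h/2$ this gives $(a-b)/(a+b)=1/\Lambda_\theta(h)>0$, so $a>b$.
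The case $\theta=0$ shows that $F(0)>F(h/2)$. By the description of the
zeros of $F-F(z_0)$, the real function $F$ is injective on $[0,h/2]$, and so
it decreases there. Hence $F\geq b$ on $\mathbb R$, and
$\Pi(x)\leq\Pi(h/2)$ for all real $x$.
\end{proof}

\subsection{Upper bounds from blocks of sampling times}

We choose $P$ so that the dilates of the function \eqref{eq:psi} have a
positive sum. The factor $ze^{-z}$ suppresses the two ranges where $\psi$
may be negative.

\begin{lemma}\label{lem:positive}
Fix $0<h<h_\kappa$. For every sufficiently large integer $Q$, there is a
polynomial $P$ as in Lemma~\ref{lem:polynomial}, of degree
$n=h^{-1}\log Q+O(\log\log Q)$, such that
\[
 \gamma:=\inf_{z\in\Sigma}\sum_{j\in\mathbb Z}\psi(Q^jz)>0.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:elliptic}, $\max_{\mathbb R}\Pi<1/\kappa$. The product of
the factors of $\Pi(x)$ with $|x-kh|>r$ tends to $1$ as $r\to\infty$,
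uniformly for real $x$. We may therefore fix $r>0$ and $0<\sigma<1$ with
\begin{equation}\label{eq:truncated}
 \prod_{|x-kh|\leq r}\frac{\cosh(x-kh)-\cos\theta}{\cosh(x-kh)+\cos\theta}
 \leq\frac{1-\sigma}\kappa,\qquad x\in\mathbb R.
\end{equation}
Put $\ell=\log Q$ and define
\[
 P(z)=\prod_{-\ell-r\leq kh\leq3\log\ell+r}(1+e^{-kh}z),\qquad
 \chi(z)=|ze^{-z}P(z)|^2.
\]
The degree of $P$ is $n=\ell/h+O(\log\ell)$. For $z=e^{x+iy}$ with
$|y|\leq\theta$,
\[
 \left|\frac{1-e^{-kh}z}{1+e^{-kh}z}\right|^2
 =\frac{\cosh(x-kh)-\cos y}{\cosh(x-kh)+\cos y}
 \leq\frac{\cosh(x-kh)-\cos\theta}{\cosh(x-kh)+\cos\theta}<1.
\]
Hence $\psi\geq-\kappa\chi$ on $\Sigma$. By \eqref{eq:truncated}, we also have
$\psi(z)\geq\sigma\chi(z)$ for $z\in\Sigma$ with $Q^{-1}\leq|z|\leq\ell^3$.

The sum in the statement is invariant under $z\mapsto Qz$, so assume
$Q^{-1}<|z|\leq1$. The function $s\mapsto|P(sz)|$ increases on $[0,\infty)$,
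since $\re z>0$. As $|e^{-z}|\geq e^{-1}$, we obtain
\[
 \chi(z)\geq e^{-2}Q^{-2},\qquad
 \chi(Q^jz)\leq e^2Q^{2j}\chi(z)\quad\text{for }j<0.
\]
If $\zeta\in\Sigma$ and $|\zeta|>\ell^3$, then
$|P(\zeta)|\leq(2e^{\ell+r}|\zeta|)^n$. Since $\ell<|\zeta|^{1/3}$, for large
$Q$ this yields
\[
 \log\chi(\zeta)\leq O(\ell^2)+O(\ell)\log|\zeta|-2|\zeta|\cos\theta
 \leq-|\zeta|\cos\theta.
\]
The values $\chi(Q^jz)$ with $Q^j|z|>\ell^3$ thus have sum at most
$2e^{-\ell^3\cos\theta}$. All other terms $\psi(Q^jz)$ with $j>0$ are
nonnegative. For large $Q$ we conclude that
\[
 \sum_{j\in\mathbb Z}\psi(Q^jz)
 \geq\Bigl(\sigma-\frac{\kappa e^2}{Q^2-1}\Bigr)\chi(z)
      -2\kappa e^{-\ell^3\cos\theta}
 \geq\frac\sigma2e^{-2-2\ell}-2\kappa e^{-\ell^3\cos\theta}>0.
\]
The last lower bound does not depend on $z$.
\end{proof}

Next we replace the derivatives in Lemma~\ref{lem:polynomial} by finite
differences at integer times. For positive integers $l,m$ and a positive
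integer multiple $t$ of $m$, define on $\Omega_M$
\[
 f_{l,t}(\lambda)=\frac2{1+\lambda}(t\omega)^le^{-t\omega},\qquad
 g_{l,t,m}(\lambda)=m^l(1-\lambda^{t/m})^l\lambda^t,
 \qquad\omega=\omega(\lambda).
\]

\begin{lemma}\label{lem:differences}
Fix $n\geq1$. There are numbers $\eta_m\to0$ such that
$|f_{l,t}-g_{l,t,m}|\leq\eta_me^{-ct|\omega|}$ on $\Omega_M$, for
$1\leq l\leq n$ and all positive integer multiples $t$ of $m$.
\end{lemma}

\begin{proof}
Put $z=t\omega$. By \eqref{eq:omega}, $2/|1+\lambda|\leq1/(2c)$ and
$m|1-\lambda^{t/m}|\leq t|1-\lambda|\leq|z|$. Both functions are therefore
bounded by a fixed multiple of $|z|^le^{-2c|z|}$. Given $\eta>0$, choose $R$,
independent of $m$ and $t$, so that
$e^{c|z|}|f_{l,t}-g_{l,t,m}|\leq\eta$ for $|z|\geq R$.
For $|z|\leq R$ and large $m\leq t$,
\[
 \lambda=\frac{1-z/(2t)}{1+z/(2t)}=\exp\bigl(-z/t+O_R(t^{-3})\bigr).
\]
Thus $\lambda^t$, $m(1-\lambda^{t/m})$ and $2/(1+\lambda)$ differ from
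$e^{-z}$, $z$ and $1$, respectively, by $O_R(1/m)$. The same bound $\eta$
therefore holds on this range once $m$ is large.
\end{proof}

\begin{theorem}\label{thm:upper}
Fix $0<h<h_\kappa$, and take $Q$ and $n$ as in Lemma~\ref{lem:positive}.
There are integers $m>n$ and $J\geq1$ such that
\[
 \mu=\sum_{i=0}^J\delta_i+\sum_{j\geq0}Q^j\sum_{i=0}^n\delta_{(m+i)Q^j}
\]
belongs to $\mathcal U_{w,M}(\kappa)$. Its counting coefficient
$D(\mu)=(n+1)/\log Q$ tends to $1/h$ as $Q\to\infty$.
\end{theorem}

\begin{proof}
Since $m+n<mQ$, the blocks are disjoint, which gives $D(\mu)$. Fix a system
in $\mathcal S_M(\kappa)$. No constant below depends on this system.
Lemma~\ref{lem:energy}, applied with the times $Q^j$ and the functions
$\lambda^{(m+i)Q^j}$, gives $G_\mu\leq\kappa(1+(n+1)K_M)I$.

For the lower bound, put $t_j=mQ^j$. On $\Sigma$ we have
$|\psi(z)|\leq K_1|z|^2e^{-|z|\cos\theta}$, with $K_1$ independent of $m$.
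Hence $\sum_j|\psi(t_jz)|$ is bounded on $\Sigma$. Apply
Lemma~\ref{lem:positive} at $mz$ and remove the terms with $j<0$. This gives
\[
 \sum_{j\geq0}\psi(t_jz)\geq\gamma-K_1m^2|z|^2,\qquad z\in\Sigma.
\]
The spectral theorem and Lemma~\ref{lem:polynomial}, followed by
Lemmas~\ref{lem:differences} and~\ref{lem:energy}, now give
\begin{align*}
 \gamma\|x\|^2-K_1m^2\|Wx\|^2
 &\leq K_P\sum_{l=1}^n\sum_{j\geq0}t_j\|Cf_{l,t_j}(A)x\|^2\\
 &\leq2K_P\sum_{l=1}^n\sum_{j\geq0}t_j\|Cg_{l,t_j,m}(A)x\|^2
      +2nK_PK_M\kappa\eta_m^2\|x\|^2.
\end{align*}
Fix $m>n$ so that $2nK_PK_M\kappa\eta_m^2\leq\gamma/4$. Since
\[
 g_{l,t_j,m}(A)=m^l\sum_{i=0}^l(-1)^i\binom liA^{(m+i)Q^j},
\]
there is $K_2$, depending only on $P$ and $m$, such that
\begin{equation}\label{eq:almost}
 \tfrac34\gamma\|x\|^2\leq K_1m^2\|Wx\|^2+K_2\langle G_\mu x,x\rangle.
\end{equation}

The initial times control $Wx$. By \eqref{eq:omega},
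$\|A^J(I-A)\|\leq\sup_{s>0}se^{-2cJs}\leq1/(2cJ)$. Applying
\eqref{eq:stein} to $(I-A)x$, we obtain
\[
 4c^2\|Wx\|^2\leq\|(I-A)x\|_S^2
 \leq4\sum_{i=0}^J\|CA^ix\|^2+\frac\kappa{4c^2J^2}\|x\|^2.
\]
Choose $J$ with $K_1m^2\kappa/(16c^4J^2)\leq\gamma/4$. Then
\eqref{eq:almost} yields
\[
 \tfrac12\gamma\|x\|^2\leq(K_1m^2c^{-2}+K_2)\langle G_\mu x,x\rangle.
 \qedhere
\]
\end{proof}

\subsection{Lower bounds from an alternating spectral model}

Consider points whose moduli form a geometric sequence with ratio $e^{-h}$
and whose arguments are alternately $\theta$ and $-\theta$. With a scalar
observation, the matrix in Lemma~\ref{lem:diagonal} is a finite section of
\begin{equation}\label{eq:model}
 V_{jk}=\sech\Bigl(\frac{(j-k)h}2+i\theta\,\frac{(-1)^j+(-1)^k}2\Bigr),
 \qquad j,k\in\mathbb Z.
\end{equation}

\begin{proposition}\label{prop:model}
With $a$ and $b$ as in Lemma~\ref{lem:elliptic}, the matrix \eqref{eq:model}
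satisfies $(a-b)I\leq V\leq(a+b)I$. In particular, its finite sections have
condition number at most $\Lambda_\theta(h)$.
\end{proposition}

\begin{proof}
Define the real functions
\[
 p_\pm(\varphi)=\sum_{n\text{ even}}\sech(nh/2\pm i\theta)e^{in\varphi},
 \qquad p_0(\varphi)=\sum_{n\text{ odd}}\sech(nh/2)e^{in\varphi}.
\]
For a finitely supported vector $x$, let $X(\varphi)\in\mathbb C^2$ have
components $\sum_{k\text{ even}}x_ke^{ik\varphi}$ and
$\sum_{k\text{ odd}}x_ke^{ik\varphi}$. Then
$\|x\|^2=\frac1{2\pi}\int_0^{2\pi}X^*X\,d\varphi$ and
\[
 \langle Vx,x\rangle=\frac1{2\pi}\int_0^{2\pi}X^*\mathcal PX\,d\varphi,
 \qquad\mathcal P=\begin{pmatrix}p_+&p_0\\p_0&p_-\end{pmatrix}.
\]
It suffices to bound the eigenvalues of $\mathcal P(\varphi)$.

For $|\im u|<\pi/2$ and a nonzero integer $s$, telescoping gives
\[
 \sum_{k\in\mathbb Z}\sech(u+kh)\sech(u+(k-s)h)
 =\sum_{k\in\mathbb Z}\frac{\tanh(u+kh)-\tanh(u+(k-s)h)}{\sinh sh}
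 =\frac{2s}{\sinh sh}.
\]
For $u=i\theta$, the left side is the coefficient of $e^{2is\varphi}$ in
$p_+p_-$. For $u=h/2$, it is the corresponding coefficient in $p_0^2$.
Neither product has odd frequencies. Hence $\det\mathcal P$ is constant, and
its value at $\varphi=0$ is $a^2-b^2>0$. As $\mathcal P(0)$ is positive
definite, continuity shows that every $\mathcal P(\varphi)$ is positive
definite. By \eqref{eq:real-part}, the Fourier coefficients of $p_++p_-$ are
nonnegative, so the trace of $\mathcal P$ is at most $2a$. Two positive
numbers with product $a^2-b^2$ and sum at most $2a$ lie in $[a-b,a+b]$.
Lemma~\ref{lem:elliptic} gives the last assertion.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $\mu\in\mathcal U_{w,M}(\kappa)$ have support $T$, and let $h>h_\kappa$.
There is $d>0$ such that
\[
 \#\bigl(T\cap(R,e^\ell R]\bigr)\geq\frac{\ell-2d}h,
 \qquad R\geq1,\quad\ell>0.
\]
\end{theorem}

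\begin{proof}
We choose $d$ below, independently of $R$ and $\ell$, and may assume
$\ell\geq2d$. Put $R'=e^\ell R$, $n=\lfloor(\ell-2d)/h\rfloor+1$ and
\[
 z_j=R^{-1}\exp\bigl(-d-jh+(-1)^ji\theta\bigr),\qquad0\leq j<n.
\]
With $\varepsilon=e^{-d}/(1-e^{-h})$, we have
$\sum_j|z_j|\leq\varepsilon/R$ and $\sum_j|z_j|^{-1}\leq\varepsilon R'$.
Take the system of Lemma~\ref{lem:diagonal} with $Y=\mathbb C$ and $y_j=1$.
Its Gramian is within $K_0\varepsilon$ of a section of \eqref{eq:model}.
Since $\Lambda_\theta(h)<\kappa$, Proposition~\ref{prop:model} gives
$\cond(S)\leq\kappa$ and $S\geq\frac12(a-b)I$ for large $d$. Therefore
$G_\mu\geq\frac12\alpha(a-b)I$.

The operator $(A^t)^*C^*CA^t$ has rank one and trace
$\sum_j2|z_j|e^{-2t|z_j|\cos\theta}$. By \eqref{eq:mass}, the times in
$[0,R]$ contribute at most $2K_\mu\varepsilon$ to the trace of $G_\mu$.
The same mass bound gives $\int_{(R',\infty)}t^{-2}\,d\mu\leq2K_\mu/R'$.
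Since $e^{-s}\leq s^{-2}$ for $s>0$, the times after $R'$ contribute at most
\[
 \sum_j\frac1{2|z_j|\cos^2\theta}\cdot\frac{2K_\mu}{R'}
 \leq\frac{K_\mu\varepsilon}{\cos^2\theta}.
\]
Increase $d$ until these two contributions total less than
$\frac12\alpha(a-b)$. The part of $G_\mu$ coming from $(R,R']$ is then
positive definite on $\mathbb C^n$, so it has at least $n$ terms.
\end{proof}

\subsection{The optimal coefficient and its expansions}

The two bounds coincide. Since the lower bound uses only scalar
observations, arbitrary observation rank costs no more than a single orbit.

\begin{theorem}\label{thm:main}
For every $M\geq0$ and $\kappa>1$,
\[
 C_M^*(\kappa)=C^*_{M,\mathbb Z}(\kappa)
 =\frac1{\Lambda_\theta^{-1}(\kappa)},\qquad\theta=\arctan M.
\]
In particular, $C_M^*$ is continuous and strictly increasing on $(1,\infty)$.
For $M=0$, it is given by \eqref{eq:elliptic}.
\end{theorem}

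\begin{proof}
Theorem~\ref{thm:upper} gives $C^*_{M,\mathbb Z}(\kappa)\leq1/h$ for all
$h<h_\kappa$. Theorem~\ref{thm:lower}, with $R=1$, gives
$C_M^*(\kappa)\geq1/h$ for all $h>h_\kappa$. Since
$C_M^*\leq C^*_{M,\mathbb Z}$, this proves \eqref{eq:main}.

For $0<k<1$, put $k'=\sqrt{1-k^2}$ and let
$q=\exp(-\pi\mathbf K(k')/\mathbf K(k))$ be the nome of $k$. Jacobi's product
formula \cite[\S\S20.4, 22.2]{DLMF} states that
\[
 k'=\prod_{j\geq1}\Bigl(\frac{1-q^{2j-1}}{1+q^{2j-1}}\Bigr)^4.
\]
For $q=e^{-h/2}$, the right side is $1/\Lambda_0(h)$. Taking $k'=1/\kappa$
gives $h_\kappa=2\pi\mathbf K(k')/\mathbf K(k)$, which is \eqref{eq:elliptic}.
\end{proof}

\begin{corollary}\label{cor:expansions}
As $\kappa\to\infty$,
\begin{align*}
 \pi^2C^*(\kappa)&=\log(4\kappa)-\frac1{4\kappa^2}+O(\kappa^{-4}),\\
 \pi(\pi-2\theta)C_M^*(\kappa)&=\log\kappa+O_M(\kappa^{-s}),\qquad M>0,
\end{align*}
where $s=\min\{1,2\theta/(\pi-2\theta)\}$. For every $M\geq0$, as
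$\kappa\downarrow1$,
\[
 \frac1{C_M^*(\kappa)}=2\log\frac{8\cos\theta}{\log\kappa}
 +O_M\bigl((\kappa-1)^2\bigr).
\]
\end{corollary}

\begin{proof}
By \eqref{eq:elliptic}, $\exp(-2\pi^2C^*(\kappa))$ is the nome of
$1/\kappa$. The nome of $k$ is $k^2/16+k^4/32+O(k^6)$ as $k\to0$
\cite[\S19.5]{DLMF}, which gives the first expansion. Poisson summation gives
\[
 F(z)=\frac\pi h\sum_{j\in\mathbb Z}\sech(\pi^2j/h)e^{2\pi ijz/h},
 \qquad|\im z|<\pi/2.
\]
Let $\theta>0$ and $\varepsilon=e^{-\pi(\pi-2\theta)/h}$. As $h\downarrow0$,
we obtain $ha/\pi=1+2\varepsilon+O(\varepsilon^{1+s})$ and
$hb/\pi=1+O(\varepsilon^{1+s})$. By Lemma~\ref{lem:elliptic},
$1/\Lambda_\theta(h)=\varepsilon(1+O(\varepsilon^s))$, which gives the second
expansion. The third follows from \eqref{eq:large-h}.
\end{proof}

\begin{corollary}\label{cor:powers}
Let $p\geq1$ be an integer. For the normal systems with $I\leq S\leq\kappa I$
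for which the spectral measure of $A^p$ is carried by $\Omega_M$, the optimal
real and integer counting coefficients equal $pC_M^*(\kappa)$. For
selfadjoint operators, they equal $2C^*(\kappa)$.
\end{corollary}

\begin{proof}
The upper bound is the grouping argument of \cite[Remark~6.10]{Wu}.
The operator $A^p$ with observation $x\mapsto(CA^rx)_{0\leq r<p}$ has Gramian
$S$. Take an integer design in $\mathcal U_{w,M}(\kappa)$ and replace each
time $t$ by $pt,\ldots,pt+p-1$, keeping its weight. The new design works for
the present class, and its coefficient is $p$ times the old one.

For the lower bound, repeat the proof of Theorem~\ref{thm:lower} with the
$pn$ eigenvalues $\zeta e^{-z_j}$, $\zeta^p=1$, and observation coefficients
$\sqrt{2z_j}$. For large $d$, the Gramian entries joining distinct roots of
unity are $O_p(|z_jz_k|^{1/2})$. Thus $S$ is within $O_p(\varepsilon)$ of a
direct sum of $p$ sections of \eqref{eq:model}. The trace bounds are
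multiplied by $p$, and the interval $(R,R']$ must contain at least $pn$
times. Selfadjoint operators correspond to $p=2$ and $M=0$.
\end{proof}

\section{Nonattainment and the sampled frame condition number}\label{sec:strict}

For positive operators, nonattainment and the strict gap under a bound on
$\cond(G_\mu)$ are proved in \cite[Theorems~4.15 and~5.6]{Wu} by a power
change of time. Strict monotonicity of $C_M^*$ makes that step unnecessary.
We need only the convexity arguments of
\cite[Lemma~4.10 and Theorem~5.3]{Wu}, which work in every sector. For a
design $\mu$ with support $T$, put
\[
 \underline D_{\log}(T)=\liminf_{\ell\to\infty}\inf_{R\geq1}
 \frac{\#(T\cap(R,e^\ell R])}\ell,
\]
and note that $\underline D_{\log}(T)\leq D(\mu)$.

\begin{theorem}\label{thm:strict}
Let $M\geq0$ and $\kappa>1$. The support $T$ of every
$\mu\in\mathcal U_{w,M}(\kappa)$ satisfies
$\underline D_{\log}(T)>C_M^*(\kappa)$. In particular, the infimum is not
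attained. If also $\cond(G_\mu)\leq\Gamma$ throughout $\mathcal S_M(\kappa)$,
where $\Gamma>\kappa$, then
\[
 \underline D_{\log}(T)\geq
 C_M^*\Bigl(\frac{\kappa(\Gamma-1)}{\Gamma-\kappa}\Bigr)>C_M^*(\kappa).
\]
\end{theorem}

\begin{proof}
Let $\kappa'>\kappa$, $(A,C)\in\mathcal S_M(\kappa')$ and
$s=(\kappa-1)/(\kappa'-1)$. Put $C_0=(I-A^*A)^{1/2}$. Since $A^n\to0$
strongly, $(A,C_0)$ has Gramian $I$. Its sampled Gramian $G_0$ therefore
satisfies $\alpha I\leq G_0\leq\beta I$. The observation
$C'x=(\sqrt{1-s}\,C_0x,\sqrt s\,Cx)$ has Gramian $(1-s)I+sS$, so
$(A,C')\in\mathcal S_M(\kappa)$. Hence
\[
 \alpha I\leq G':=(1-s)G_0+sG_\mu\leq\beta I.
\]
If $\kappa'$ is so close to $\kappa$ that $(1-s)\beta<\alpha$, this shows
that $\mu\in\mathcal U_{w,M}(\kappa')$. Theorems~\ref{thm:lower}
and~\ref{thm:main} then give
$\underline D_{\log}(T)\geq C_M^*(\kappa')>C_M^*(\kappa)$.

Under the additional assumption, take the direct sum of $(A,C')$ and
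$(A,\sqrt\kappa\,C_0)$. It belongs to $\mathcal S_M(\kappa)$ and has sampled
Gramian $G'\oplus\kappa G_0$. Thus $G'\geq\kappa\|G_0\|I/\Gamma$, and
\[
 sG_\mu\geq\bigl(\kappa/\Gamma-(1-s)\bigr)\|G_0\|I,\qquad\|G_0\|\geq\alpha.
\]
The coefficient is positive whenever
$\kappa'<\kappa(\Gamma-1)/(\Gamma-\kappa)$. So
$\mu\in\mathcal U_{w,M}(\kappa')$ for all such $\kappa'$, and continuity of
$C_M^*$ completes the proof.
\end{proof}

In particular, the sampled condition numbers of the designs in
Theorem~\ref{thm:upper} must diverge as their densities approach the optimum.
We do not determine the exact optimum for a prescribed finite $\Gamma$.

\section{Geometric supports and an obstruction above the critical density}
\label{sec:geometric}

We now show that the necessary density condition in
Theorem~\ref{thm:strict} is not sufficient. Here $M=0$. We say that a design
has \emph{limiting ratio} $q\in(1,\infty)$ if its positive times
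$t_1<t_2<\cdots$ satisfy $t_{i+1}/t_i\to q$. Such a design has
$\underline D_{\log}(T)=D(\mu)=1/\log q$. The obstruction uses vector valued
observations and two eigenvalues at each scale.

\begin{theorem}\label{thm:geometric}
Fix $4<\gamma<8$ and put $\kappa=1+\gamma q^{-1/2}$. For all sufficiently
large $q$, we have $1/\log q>C^*(\kappa)$, but no design with limiting ratio
$q$ belongs to $\mathcal U_w(\kappa)$.
\end{theorem}

\begin{proof}
Put $\varepsilon=q^{-1/2}$. All asymptotic symbols refer to $q\to\infty$.
By \eqref{eq:large-h}, $\Lambda_0(\log q)=1+(8+o(1))\varepsilon>\kappa$,
which proves the first assertion.

\smallskip\noindent\emph{The observation space.}
Set $u=\frac12\log q-\log\log q$ and $v=\frac12\log q+\log\log q$.
For $s\in\{u,v\}$ and $|\zeta|=1$, put
\[
 Z_s(\zeta)=\sum_{j\in\mathbb Z}\varepsilon^je^{-sq^{-j}}\zeta^j
 =e^{-s}+\varepsilon\zeta+O(\varepsilon^2).
\]
Since $e^{-u}=\varepsilon\log q$ and $e^{-v}=\varepsilon/\log q$, the function
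$g_0=(\log q)Z_v/Z_u$ equals $\zeta+o(1)$ uniformly. Its Fourier coefficients
are real. Let $\nu$ be normalized arc length on the circle. The integrals
$\int g_0\,d\nu=o(1)$ and $\int g_0(\zeta+\overline\zeta)\,d\nu=1+o(1)$ are
real. Hence there is a real $\eta=o(1)$ such that $\int g_0\,d\sigma=0$ for
the probability measure $d\sigma=(1+\eta(\zeta+\overline\zeta))\,d\nu$.
Let $Y=L^2(\sigma)$ and $g=g_0/\|g_0\|_Y$. Then $g=\zeta+o(1)$ uniformly, and
$Z_v=\rho gZ_u$ for some $\rho>0$.

\smallskip\noindent\emph{The condition number.}
On a space with orthonormal basis $e_j,e_j'$, $0\leq j<N$, define
\[
 Le_j=vq^{-j}e_j,\quad Le_j'=uq^{-j}e_j',\qquad
 C_1e_j=\sqrt{2vq^{-j}}\,\zeta^j,\quad C_1e_j'=\sqrt{2uq^{-j}}\,\zeta^jg.
\]
For $\tau\geq v$, take $A=e^{-L/\tau}$ and $C=\tau^{-1/2}C_1$. This is a
system as in Lemma~\ref{lem:diagonal}. Its matrix $V$ is independent of $\tau$
and has unit diagonal. In an entry joining vectors with indices $j$ and $k$,
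the hyperbolic secant is at most $2\sqrt{v/u}\,\varepsilon^{|j-k|}$, and
$v/u\to1$. The inner product in this entry is zero for the pair $e_j',e_j$,
and has modulus at most $1$ for the pair $e_j',e_{j+1}$. For all other pairs
of distinct basis vectors it is $o(1)$, uniformly in the indices. Each row
contains at most one pair of the second kind. The Schur test gives
$\|V-I\|\leq(2+o(1))\varepsilon$, uniformly in $N$.

Fix $q$ so large that $\cond(V)<\kappa$ and $V\geq\frac34I$ for all $N$.
By Lemma~\ref{lem:diagonal}, for each $N$ and all large $\tau$ we have
$\cond(S)\leq\kappa$ and $S\geq\frac12I$.

\smallskip\noindent\emph{A poorly observed state.}
Put $x=\sum_{j=0}^{N-1}(v^{-1/2}e_j-\rho u^{-1/2}e_j')$ and
$\Phi(s)=\sqrt s\,C_1e^{-sL}x$. Then $\|x\|^2\geq N/v$ and, for $k\in\mathbb Z$,
\[
 \Phi(q^k)=\sqrt2\sum_{j=0}^{N-1}\varepsilon^{j-k}\zeta^j
 \bigl(e^{-vq^{k-j}}-\rho g\,e^{-uq^{k-j}}\bigr).
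\]
The term with index $j$ has norm at most $K_q\varepsilon^{|j-k|}$, where $K_q$
depends only on $q$. The sum over all $j\in\mathbb Z$ is
$\sqrt2\,\zeta^k(Z_v-\rho gZ_u)=0$. We estimate the omitted terms when
$0\leq k<N$, and the displayed terms otherwise. In both cases
$\|\Phi(q^k)\|\leq K_q'(\varepsilon^{|k|}+\varepsilon^{|k-N|})$. Thus
$\sum_k\|\Phi(q^k)\|^2\leq K_q''$, independently of $N$.

Suppose that $\mu\in\mathcal U_w(\kappa)$ has limiting ratio $q$.
By \eqref{eq:mass} and local finiteness, $w_{t_i}\leq Kt_i$ for all $i$, with
$K$ depending only on $\mu$. For fixed $N$ and large $\tau$,
\[
 \frac{\alpha N}{2v}\leq\langle G_\mu x,x\rangle
 \leq\frac{\mu(\{0\})}\tau\|C_1x\|^2+K\sum_{i\geq1}\|\Phi(t_i/\tau)\|^2.
\]
Take $\tau=t_l$ and let $l\to\infty$. We have $t_{l+k}/t_l\to q^k$ for each
$k$, and $\inf_it_{i+1}/t_i>1$. Moreover, $\|\Phi(s)\|^2$ is bounded by a
multiple of $\min\{s,1/s\}$. Dominated convergence gives
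$\alpha N/(2v)\leq KK_q''$, which is false for large $N$.
\end{proof}

The classes $\mathcal U_w(\kappa)$ decrease as $\kappa$ increases. Letting
$\gamma\downarrow4$, we see that every design in $\mathcal U_w(\kappa)$ with a
limiting ratio satisfies
\[
 \frac1{D(\mu)}\leq2\log\frac4{\kappa-1}+o(1)
 =\frac1{C^*(\kappa)}-\log4+o(1),\qquad\kappa\downarrow1,
\]
with an error term independent of the design. For nearly tight frames, the
block designs of Theorem~\ref{thm:upper} can therefore be chosen strictly
sparser than every such design.

\begin{thebibliography}{99}

\bibitem{Akhiezer} N.~I. Akhiezer, \emph{Elements of the Theory of Elliptic
Functions}, American Mathematical Society, 1990.

\bibitem{ACCMP} A.~Aldroubi, C.~Cabrelli, A.~F. \c{C}akmak, U.~Molter and
A.~Petrosyan, Iterative actions of normal operators,
\emph{J. Funct. Anal.} 272 (2017), 1121--1146.

\bibitem{ACMT} A.~Aldroubi, C.~Cabrelli, U.~Molter and S.~Tang, Dynamical
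sampling, \emph{Appl. Comput. Harmon. Anal.} 42 (2017), 378--401.

\bibitem{BT} B.~Beckermann and A.~Townsend, On the singular values of matrices
with displacement structure, \emph{SIAM J. Matrix Anal. Appl.} 38 (2017),
1227--1248.

\bibitem{CHPS} O.~Christensen, M.~Hasannasab, F.~M. Philipp and D.~Stoeva,
The mystery of Carleson frames, \emph{Appl. Comput. Harmon. Anal.} 72 (2024),
101659.

\bibitem{EW} N.~S. Ellner and E.~L. Wachspress, Alternating direction implicit
iteration for systems with complex spectra, \emph{SIAM J. Numer. Anal.} 28
(1991), 859--870.

\bibitem{FO} D.~Fasino and V.~Olshevsky, How bad are symmetric Pick matrices?,
\emph{Contemp. Math.} 280 (2001), 301--311.

\bibitem{KW} I.~A. Krishtal and J.~Wu, Totally positive interpolation and
critical sampling of positive operator orbits, arXiv:2611.20122, 2026.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions},
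\url{https://dlmf.nist.gov}.

\bibitem{Penzl} T.~Penzl, Eigenvalue decay bounds for solutions of Lyapunov
equations: the symmetric case, \emph{Systems Control Lett.} 40 (2000),
139--144.

\bibitem{Wu} J.~Wu, Universal weighted sampling of positive and normal
operator orbits, arXiv:2610.11888, 2026.

\bibitem{WuFixed} J.~Wu, Optimal weighted sampling of positive and normal
operator orbits, arXiv:2610.31278, 2026.

\end{thebibliography}
\end{document}
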